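\documentclass[11pt]{amsart}
\usepackage{amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{hopf}{Maximal Ergodic Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ml}{Martin-L\"of}
\newcommand{\reals}{2^\omega}

\begin{document}

\title[Semi-computable Functions and Non-ergodic Systems]{Randomness, Semi-computable Functions, and Non-ergodic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ergodic averages of a nonnegative lower semi-computable function under a computable measure-preserving transformation converge at every \ml\ random point, with no assumption of ergodicity or integrability. This answers the main question of Franklin and Towsner; the best previous result required Oberwolfach randomness. We also strengthen their converse: for one fixed transformation and one clopen set, the averages have lower limit $0$ and upper limit $1$ at every nonrandom sequence that is not eventually zero. Finally, we show that the limit at a \ml\ random point can differ from the integral against the limiting distribution of its orbit, and that such a distribution can fail to be ergodic.
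\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's ergodic theorem allows a null set of exceptional points, and algorithmic randomness provides a scale on which to measure that set. The outcome depends on whether the transformation is ergodic and on how effectively the function being averaged is given. Three of the four standard cases are understood, and this paper settles the fourth. We first fix terminology from the two subjects, and then describe the earlier work and our results.

\subsection{Randomness and effective functions}

Background can be found in \cite{dh}. We work in the Cantor space $\reals$, with the Lebesgue measure $\lambda$ unless another measure is named. We write $[\sigma]$ for the set of sequences extending a string $\sigma$ and $\chi_B$ for the indicator of a set $B$.

\begin{definition}
Let $\mu$ be a computable probability measure. A point is \emph{\ml\ random} for $\mu$ if it avoids $\bigcap_jG_j$ whenever the sets $G_j$ are uniformly effectively open and $\mu(G_j)\leq2^{-j}$.
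\end{definition}

We fix a universal test $\langle V_j\rangle$ for $\lambda$, so that $\bigcap_jV_j$ is the set of nonrandom points. The clopen part of $V_j$ enumerated by stage $s$ is $V_{j,s}$. We will also mention a strictly stronger notion from \cite{bgknt}.

\begin{definition}
A point is \emph{Oberwolfach random} if it avoids $\bigcap_tG_t$ whenever the sets $G_t$ are decreasing and uniformly effectively open and $\lambda(G_t)\leq a-a_t$ for some computable nondecreasing sequence of rationals $a_t$ with finite limit $a$.
\end{definition}

A function $f:\reals\to[0,\infty]$ is \emph{lower semi-computable} if it is the supremum of a computable sequence $0\leq f_1\leq f_2\leq\cdots$ of rational-valued functions, each depending on finitely many bits.

As in \cite{ft}, a \emph{computable transformation} $T$ is the partial map on $\reals$ induced by a computable monotone map on strings. Let $X_T$ be the $\Pi^0_2$ set of points at which all iterates of $T$ are defined. If $T$ preserves $\mu$, then $\mu(X_T)=1$, so $X_T$ contains every \ml\ random point. Sets which agree on $X_T$ with uniformly effectively open sets can therefore be used in tests.

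\subsection{Ergodic averages}

We write
\[A_nf(x)=\frac1n\sum_{i<n}f(T^ix).\]

\begin{definition}
A point $x\in X_T$ is a \emph{weak Birkhoff point} for $T$ with respect to a class of nonnegative functions if $A_nf(x)$ converges in $[0,\infty]$ for each $f$ in the class.
\end{definition}

The only classical result we need is due to Hopf; see \cite{krengel}.

\begin{hopf}
If $T$ preserves $\mu$, $g$ is integrable, and $G=\{x\mid\exists n\ A_ng(x)>0\}$, then $\int_Gg\,d\mu\geq0$.
\end{hopf}

Taking $g=u-\chi_C$, where $u\geq0$ is integrable and $C$ is measurable, gives
\begin{equation}\label{maximal}
\mu\{x\in C\mid\exists n\ A_nu(x)>A_n\chi_C(x)\}\leq\int u\,d\mu.
\end{equation}

For computable ergodic transformations, convergence of the averages to the integral characterizes Schnorr randomness when the functions are computable \cite{ghr,ft}, and \ml\ randomness when they are lower semi-computable \cite{bdhms,fgmn}. Without ergodicity, V'yugin \cite{vyugin} proved that the averages of a computable function converge at \ml\ random points. The main theorem of Franklin and Towsner \cite{ft} is the converse: each nonrandom point has divergent averages for some computable transformation and some computable set.

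Franklin and Towsner asked what becomes of this characterization for lower semi-computable functions, and showed that weak $2$-randomness is enough for convergence. Miyabe, Nies, and Zhang \cite[Theorem 6.1]{mnz} reduced the hypothesis to Oberwolfach randomness, for integrable functions. Shen \cite[Question 3]{shen} asked again whether \ml\ randomness suffices, and the theorem of Miyabe, Nies, and Zhang is still the strongest one listed in the recent account of Veltri \cite{veltri}.

Our main result, Theorem \ref{main}, is that \ml\ randomness does suffice. This completes Table \ref{summary}.

\begin{table}[ht]
\setlength{\extrarowheight}{2pt}
\begin{tabular}{c|c|c}
Functions & Ergodic $T$ & Arbitrary $T$\\
\hline
Computable & Schnorr & \ml\\
 & \cite{ghr,ft} & \cite{vyugin,ft}\\
\hline
Lower semi-computable & \ml & \ml\\
 & \cite{bdhms,fgmn} & Theorem \ref{main} and \cite{ft}
\end{tabular}
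\medskip
\caption{The randomness characterized by the ergodic theorem}
\label{summary}
\end{table}

We improve the other direction as well. Theorem \ref{universal} gives a single transformation under which the averages of $\chi_{[1]}$ oscillate between $0$ and $1$ at every nonrandom sequence with infinitely many $1$'s. Some exceptional points are unavoidable in such a statement.

It is then natural to ask for the value of the limit. At a \ml\ random point $x$, the numbers
\[\mu_x(C)=\lim_nA_n\chi_C(x)\qquad(C\text{ clopen})\]
determine a probability measure $\mu_x$. Classically, for almost every $x$ this measure is ergodic and $A_nf(x)\to\int f\,d\mu_x$. Hoyrup \cite{hoyrup} studied how far the ergodic decomposition holds at individual random points, obtaining partial positive answers and leaving the general problem open. Theorem \ref{wronglimit} and Corollary \ref{nonergodic} show that both conclusions can fail at a \ml\ random point. In particular, Theorem \ref{main} cannot be proved by showing that $f-f_t$ contributes little to the averages, which is the method of \cite{mnz}.

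Section \ref{crossings} proves a crossing inequality, from which Section \ref{convergence} derives the main theorem. Section \ref{towers} sets up the cutting and stacking used in the constructions of Sections \ref{construction} and \ref{limit}. Section \ref{discussion} compares our inequality with one proposed by Franklin and Towsner.

\section{Delayed Crossings}\label{crossings}

No computability is involved in this section. Let $T$ preserve the measure of a probability space $(X,\mu)$, let $0\leq f_1\leq f_2\leq\cdots$ be finite measurable functions, and fix $0<\alpha<\beta$.

Imagine that we start to approximate the value at $T^ix$ at time $i$, so that at time $m$ our estimate is $f_{m-i}(T^ix)$. The estimate at time $m$ for the sum of the first $n$ values is then
\[S^m_n(x)=\sum_{i<n}f_{m-i}(T^ix)\qquad(n\leq m).\]
We count an oscillation only if it can be seen at the time when it ends.

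\begin{definition}
An open interval $(l,m)$ with positive integer endpoints is an \emph{excursion} at $x$ if there is an integer $n$ with $l<n<m$ such that
\[S^m_l(x)<\alpha l,\qquad S^m_n(x)>\beta n,\qquad S^m_m(x)<\alpha m.\]
Let $D(x)$ be the supremum of the sizes of sets of pairwise disjoint excursions at $x$.
\end{definition}

The next proof adapts Bishop's potential argument \cite{bishop}, which was used by V'yugin and is explained in \cite{shen}. The new feature is that each interval is weighed with its own approximations, determined by its right endpoint.

\begin{theorem}\label{inequality}
$\displaystyle\int D\,d\mu\leq\frac{\beta+\alpha}{\beta-\alpha}$.
\end{theorem}

\begin{proof}
Fix $M$, and define $D_M$ like $D$ using only excursions contained in $(0,M)$. By monotone convergence it is enough to bound $\int D_M\,d\mu$. For integers $0\leq p\leq q$, set
\[w_x(p,q)=\alpha q-\beta p-\sum_{p\leq i<q}f_{q-i}(T^ix).\]
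Note that $w_x(p,q)\leq\alpha(q-p)$. A \emph{system} is a possibly empty set of intervals $(p_j,q_j)$ with integer endpoints
\[0\leq p_1<q_1\leq p_2<q_2\leq\cdots\leq p_r<q_r\leq M,\]
and its weight at $x$ is $\sum_jw_x(p_j,q_j)$. Let $\Phi(x)$ be the greatest weight of a system. Then $\Phi$ is measurable and $0\leq\Phi\leq\alpha M$.

Fix $x$ and a system of weight $\Phi(x)$, and let $k$ be the number of its intervals with $p_j>0$. We claim that each excursion $(l,m)\subseteq(0,M)$ contains an endpoint of the system. Suppose not, and let $n$ witness the excursion. Then $(l,m)$ either misses all intervals of the system or is contained in one of them.

In the first case we can add $(n,m)$ to the system, which increases the weight by
\[w_x(n,m)=(\alpha m-S^m_m(x))+(S^m_n(x)-\beta n)>0.\]
In the second case the system contains some $(p,q)$ with $p\leq l<n<m\leq q$. We replace it by $(p,l)$ and $(n,q)$. Since the $f_s$ increase with $s$,
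\begin{align*}
w_x(p,l)&+w_x(n,q)-w_x(p,q)\\
&=\alpha l-\beta n+\sum_{p\leq i<n}f_{q-i}(T^ix)-\sum_{p\leq i<l}f_{l-i}(T^ix)\\
&\geq\alpha l-\beta n+\sum_{l\leq i<n}f_{m-i}(T^ix)\\
&=(\alpha l-S^m_l(x))+(S^m_n(x)-\beta n)>0.
\end{align*}
If $p=l$ we omit the empty interval $(p,l)$, which does no harm because $w_x(p,p)\leq0$. Both cases contradict maximality, so the claim holds. The system has at most $2k+1$ positive endpoints, and hence
\begin{equation}\label{count}
D_M(x)\leq2k+1.
\end{equation}

Now move the system one step to the left. Directly from the definition,
\begin{align*}
w_{Tx}(p-1,q-1)&=w_x(p,q)+(\beta-\alpha)\qquad\text{if }p>0,\\
w_{Tx}(0,q-1)&=w_x(0,q)-\alpha+f_q(x)\geq w_x(0,q)-\alpha.
\end{align*}
After discarding $(0,0)$, of weight $0$, if it occurs, the new intervals again form a system. Therefore $\Phi(Tx)\geq\Phi(x)+k(\beta-\alpha)-\alpha$. Together with \eqref{count}, this gives
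\[D_M(x)\leq1+\frac{2}{\beta-\alpha}\bigl(\alpha+\Phi(Tx)-\Phi(x)\bigr).\]
Integrating, and using $\int\Phi\circ T\,d\mu=\int\Phi\,d\mu$, finishes the proof.
\end{proof}

\section{The Convergence Theorem}\label{convergence}

\begin{theorem}\label{main}
Let $T$ be a computable transformation preserving a computable probability measure $\mu$, and let $f:\reals\to[0,\infty]$ be lower semi-computable. If $x$ is \ml\ random for $\mu$, then $A_nf(x)$ converges in $[0,\infty]$. If $f$ is integrable, the limit is finite.
\end{theorem}

\begin{proof}
Suppose that $x\in X_T$ and that there are rationals $\alpha,\beta$ with
\[\liminf_nA_nf(x)<\alpha<\beta<\limsup_nA_nf(x).\]
Define excursions using $\alpha$, $\beta$, and the computable approximations $f_s$ to $f$.

There are arbitrarily large $l$ with $A_lf(x)<\alpha$. Given one, choose $n>l$ with $A_nf(x)>\beta$. As $m\to\infty$, the sum $S^m_n(x)$ increases to $nA_nf(x)$. We can therefore choose $m>n$ with both $S^m_n(x)>\beta n$ and $A_mf(x)<\alpha$. Since every $f_s$ is at most $f$, we also have $S^m_l(x)<\alpha l$ and $S^m_m(x)<\alpha m$. Thus $(l,m)$ is an excursion, and it follows that $D(x)=\infty$.

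Being an excursion at $y$ is a matter of strict inequalities involving finitely many values $f_s(T^iy)$. So the sets $G_k=\{y\in X_T\mid D(y)\geq k\}$ agree on $X_T$ with uniformly effectively open sets. By Theorem \ref{inequality},
\[\mu(G_k)\leq\frac{\beta+\alpha}{k(\beta-\alpha)}.\]
Since $x$ belongs to every $G_k$, it is not \ml\ random.

If $f$ is integrable, then \eqref{maximal} with $C=\reals$ and $u=f/k$ shows that the sets $\{y\mid\exists n\ A_nf(y)>k\}$ have measure $O(1/k)$. They too give a test, so the averages at a random point are bounded.
\end{proof}

The sets $G_k$ do not depend on $\mu$, and their measure is small for every invariant probability measure on $X_T$, computable or not. The argument also applies as it stands to any computable probability space, taking the $f_s$ to be uniformly computable continuous functions.

\section{Towers and Promises}\label{towers}

From here on, ``measure preserving'' refers to $\lambda$.

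\begin{definition}
A \emph{tower} of \emph{height} $h$ is a sequence $(\sigma_1,\ldots,\sigma_h)$ of distinct strings of equal length. Its \emph{levels} are the sets $[\sigma_i]$, its \emph{base} is $\sigma_1$, and its \emph{top} is $[\sigma_h]$. Its \emph{support} is the union of its levels, and its \emph{mass} is the measure of its support. The tower prescribes that $T(\sigma_iy)=\sigma_{i+1}y$ for all $i<h$ and $y\in\reals$.
\end{definition}

To \emph{cut} a tower to length $N$ is to replace it with its \emph{strands} $(\sigma_1\rho,\ldots,\sigma_h\rho)$, where $|\rho|=N-|\sigma_1|$. The strand for which $\rho$ consists of $0$'s is the \emph{spine}. To \emph{stack} towers with disjoint supports and equal string lengths is to concatenate them. Both operations respect all earlier prescriptions.

At each stage $s$ of our constructions, the supports of finitely many towers partition $\reals$. Let $T_s$ be the measure-preserving map which permutes the levels of each of these towers cyclically by replacing prefixes. We will always arrange that
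\begin{equation}\label{eventually}
\text{for almost every $y$,\quad $T(y)=T_s(y)$ for all large $s$.}
\end{equation}
This makes $T$ measure preserving, because $|\lambda(T^{-1}B)-\lambda(B)|\leq\lambda\{T\neq T_s\}$ for every Borel set $B$ and every $s$.

In Section \ref{construction} we need $T$ to be defined at specified nonrandom points, so we must also give partial information on the tops. The following device is a compact version of the open loops and escape sequences of \cite{ft}.

\begin{definition}
A \emph{promise} for a tower is an initial segment $\pi$ of its base; it commits $T$ to mapping the top into $[\pi]$. Strands inherit the promise of their tower. A \emph{family} is a finite set of towers with promises, all of the same height, arranged in a rooted tree so that:
\begin{itemize}
\item the root has the empty promise, and
\item the promise of any other tower is an initial segment of the base of its parent.
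\end{itemize}
\end{definition}

\begin{lemma}[Threading]\label{threading}
Cut a family of at most $q$ towers to a common length, and let $\mathcal S$ be a set of strands containing at least $q$ from each tower. Then $\mathcal S$ can be stacked so that the last strand has the empty promise and every other strand is followed by one whose base extends its promise.
\end{lemma}

\begin{proof}
For each tower, list the path from it to the root, and concatenate these lists. Each tower occurs at least once and at most $q$ times. Replace each occurrence with a nonempty block of strands of that tower, using every member of $\mathcal S$ exactly once. The last strand comes from the root. A strand which does not come from the root is followed by a strand of the same tower or of its parent, and in either case its promise is kept.
\end{proof}

\section{A Universal Construction}\label{construction}

Let $Y$ be the set of sequences containing infinitely many $1$'s.

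\begin{theorem}\label{universal}
There is a computable measure-preserving transformation $T$, defined on $Y$ and mapping $Y$ into $Y$, such that every $x\in Y$ which is not \ml\ random satisfies
\[\liminf_nA_n\chi_{[1]}(x)=0\qquad\text{and}\qquad\limsup_nA_n\chi_{[1]}(x)=1.\]
\end{theorem}

\begin{proof}
As in \cite{ft}, each tower watches one set of a test. When one of its levels appears in that set, we send nearly all of the tower on a long trip through $[0]$ and then a much longer one through $[1]$.

At the start of stage $s$, the towers consist of strings of a common length $\ell_s$ and are divided into families, numbered in order of creation. Initially $\ell_0=1$, and for $i=0,1$ family $i$ consists of the tower whose only level is $[i]$, with the empty promise. The height $h_e$ of the towers in family $e$ will never change. When this family is created, we choose $j_e$ so that
\begin{equation}\label{budget}
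2(e+1)^2h_e2^{-j_e}\leq2^{-e-3}.
\end{equation}

\emph{Stage $s$.} A tower in family $e$ is \emph{flagged} if one of its levels is contained in $V_{j_e,s}$, and a family is \emph{active} if it contains a flagged tower. Let $q$ be the total number of towers and $J$ the largest $j_e$ chosen so far. Cut all towers to the least length $N=\ell_{s+1}$ with
\[2^N\geq8q^3\,2^{\ell_s+s+J}.\]
Select pairwise disjoint sets of non-spine strands as follows.
\begin{itemize}
\item[(a)] For each active $e\geq2$, the set $\mathcal S_e$ contains all non-spine strands of the flagged towers of family $e$, and exactly $q$ strands of each of its other towers. Let $H_e$ be the total number of levels in $\mathcal S_e$.
\item[(b)] For each active $e\geq2$, the set $\mathcal S^0_e$ consists of $eH_e$ strands from family $0$, and $\mathcal S^1_e$ consists of $e^2H_e$ strands from family $1$. Each includes at least $q$ strands of every tower in the family from which it is drawn.
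\item[(c)] For each active $e\leq1$, the set $\mathcal S_e$ contains all non-spine strands of the flagged towers of family $e$ not used in (b), at least $q$ from each, and exactly $q$ strands of each of its other towers.
\end{itemize}
We verify below that this is possible. Stack each set by Lemma \ref{threading}. For each active $e\geq2$, go on to stack the towers made from $\mathcal S_e$, $\mathcal S^0_e$, $\mathcal S^1_e$, in this order. Each active family has now produced one tower, which receives the empty promise and becomes a new family.

The unselected strands stay in their families. The spines keep their promises and form a copy of the old tree. Any other unselected strand becomes a child of the spine of its old tower, and its promise is lengthened to the base of that old tower. This ends the stage.

\emph{The selection is possible.} Each tower has at least $q^2$ non-spine strands, so (a) can be carried out, and $H_e\geq q^2$.

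Fix $e$. The strands of flagged towers placed in $\mathcal S_e$ at the various stages have disjoint supports, and each has a level inside $V_{j_e}$. Their total mass is thus at most $h_e2^{-j_e}$. The other strands placed in $\mathcal S_e$ at stage $s$ have mass at most $q^2h_e2^{-N}\leq h_e2^{-j_e-s-1}$. So all versions of $\mathcal S_e$ together have mass at most $2h_e2^{-j_e}$. For $e\geq2$, the set $\mathcal S_e^i$ requires at most $e^2$ times the mass of $\mathcal S_e$. By \eqref{budget}, the mass that family $i\leq1$ lost before stage $s$, plus the mass now demanded from it in (b), is at most $\sum_e2^{-e-3}=1/4$. Its initial mass was $1/2$.

At most $q$ sets are to be drawn from family $i$. For each of them, reserve $q$ non-spine strands of every tower in that family. Each set receives at most $q^2$ strands in this way, so none of the sets in (b) is overfilled. The reserved strands and the spines have mass at most $q(q^2+1)2^{-N}\leq1/4$. Hence enough strands remain to complete the sets in (b), after which (c) can be carried out.

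\emph{The transformation.} Send each string of length $\ell_s$ to the next string of its tower at the start of stage $s$, or to the promise if it is the last one. Promises are kept and never shortened, so this is a computable monotone map. Let $T$ be the transformation it induces.

Let $y\in Y$. If $y$ ever lies in a level other than a top, then $T(y)$ is obtained by replacing a prefix of $y$ and equals $T_s(y)$ for all large $s$. Suppose instead that $y$ always lies in a top. The top of a new family comes from family $0$ or $1$, and no point returns to those families. So $y$ changes family at most once, and from some stage on its tower is only ever cut. Let $(\sigma_1,\ldots,\sigma_h)$ be its tower at that stage and write $y=\sigma_hz$. Since $z$ has infinitely many $1$'s, $y$ falls in a non-spine strand infinitely often, and the promises converge to $\sigma_1z$. Thus $T(y)=\sigma_1z=T_s(y)$ for all large $s$. This shows that $T(Y)\subseteq Y$ and that \eqref{eventually} holds.

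\emph{The averages.} Let $x\in Y$ be nonrandom. If $x$ stayed in family $e$ forever, its tower would be flagged at all large stages, since $x\in V_{j_e}$. At one of these stages $x$ would fall in a non-spine strand and be selected. So $x$ leaves family $e$ for arbitrarily large $e$.

When $x$ leaves a family $e\geq2$, it does so in $\mathcal S_e$. Its orbit therefore begins with at most $H_e$ points in $\mathcal S_e$, followed by $eH_e$ points in $[0]$ and then $e^2H_e$ points in $[1]$. The average of $\chi_{[1]}$ is at most $1/e$ at the end of the second block, and at least $e^2/(1+e+e^2)$ at the end of the third. Letting $e\to\infty$ proves the theorem.
\end{proof}

Interchanging $0$ and $1$ gives a second transformation, which takes care of the sequences outside $Y$. Combining this with Theorem \ref{main}, we obtain the full characterization.

\begin{corollary}
The following are equivalent for $x\in\reals$.
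\begin{enumerate}
\item $x$ is \ml\ random.
\item $x$ is a weak Birkhoff point with respect to lower semi-computable functions for every computable measure-preserving $T$ with $x\in X_T$.
\item There is no computable measure-preserving $T$ with $x\in X_T$ for which $A_n\chi_{[1]}(x)$ has lower limit $0$ and upper limit $1$.
\end{enumerate}
\end{corollary}

Theorem \ref{universal} would be false with $\reals$ in place of $Y$. Indeed, suppose $T$ is total, computable, and measure preserving, and that the averages of $\chi_{[1]}$ oscillate between $0$ and $1$ at some point. Then the decreasing clopen sets
\[Z_r=\{y\in[0]\mid Ty,\ldots,T^ry\in[1]\}\]
are all nonempty. The sets $T^{-i}Z_r$ for $i\leq r$ are disjoint, so $\lambda(Z_r)\leq1/(r+1)$. Thus $\bigcap_rZ_r$ contains a nonrandom point, and the averages at that point tend to $1$.

\section{The Value of the Limit}\label{limit}

If $x$ is \ml\ random and $f$ is lower semi-computable, then
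\begin{equation}\label{lower}
\int f\,d\mu_x=\sup_t\lim_nA_nf_t(x)\leq\lim_nA_nf(x).
\end{equation}
We show that the inequality can be strict, even for an indicator function.

\subsection{A random point with the wrong limit}

\begin{theorem}\label{wronglimit}
There are a computable measure-preserving transformation $T$, an effectively open set $U$, and a \ml\ random point $x$ such that
\[\lim_nA_n\chi_U(x)\geq\mu_x(U)+\tfrac13.\]
\end{theorem}

\begin{proof}
We want the orbit of $x$ to spend a third of its time, again and again, in parts of $U$ that have only just been enumerated. Candidates for $x$ will be marked, and abandoned when they enter $V_6$. The measure spent on abandoned candidates is reused by means of a recursion.

Some levels of our towers are \emph{marked}, and marks are inherited under cutting and stacking. The \emph{marked set} of a tower is the union of its marked levels. We use no promises, and we use three derived operations.
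\begin{itemize}
\item To \emph{join} a list of towers, cut them to a common length and stack all the strands, those of earlier towers first.
\item To \emph{split off a $2^{-r}$-part} of a tower, cut it into $2^r$ strands, take one, and stack the others to form the remainder.
\item To \emph{double} a tower, cut it into two strands and stack them.
\end{itemize}
Put $\theta_j=2^{-j-3}$.

\emph{The procedure.} A call $\mathrm{Run}(R,L)$ receives an unmarked tower $R$, its \emph{reservoir}, and a finite list $L$ of towers, each with a positive integer \emph{rank}. It has its own \emph{heap} of towers, initially empty. It repeatedly performs a step, of one of the following types. Steps are numbered $s=0,1,\ldots$ in the order in which they begin, across all calls.
\begin{enumerate}
\item If $L$ is empty, enumerate the support of $R$ into $U$. Join $R$ with the towers on the heap and return the result. This ends the call.
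\item If the last tower $E$ of $L$ has its marked set contained in $V_{6,s}$, erase its marks and move it from $L$ to the heap.
\item Otherwise remove the last tower $E$ from $L$, and let $j$ be its rank. Split off a $\theta_j$-part $R'$ of $R$ and a $\theta_j$-part of each tower still in $L$. The latter parts form a list $L'$ with the same order and ranks, and the remainders replace $R$ and $L$. Call $\mathrm{Run}(R',L')$. If that call returns a tower $F$, join $E$ and $F$, in this order, to get a tower $K$. Cut $K$ into eight strands and append them to $L$ with rank $j+1$.
\end{enumerate}
In the initial call, $R$ has the single level $[1]$, and $L$ consists of one tower of rank $1$ with the single marked level $[00000]$. One further tower, held by no call, covers the rest of $[0]$. Just before each step we double every tower in existence.

At step $s$, then, every tower has height at least $2^s$, and the tops have total measure at most $2^{-s}$. So the prescriptions of the towers define a computable $T$ on an open set of measure $1$, and \eqref{eventually} holds. Let $U_s$ be the clopen part of $U$ enumerated before step $s$. The reservoirs of unfinished calls have supports disjoint from each other and from $U_s$.

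\emph{Two invariants.} The first follows by induction on the depth of the recursion below a call.
\begin{itemize}
\item[(I)] If a call returns, its output is unmarked, the support of the output is the union of the supports of the inputs, and the support of the input reservoir has been enumerated into $U$.
\item[(II)] At the start of a step, the ranks in $L$ are nondecreasing, each rank occurs at most eight times, and a tower of rank $j$ has mass at most $\theta_jb$, where $b$ is the mass of $R$.
\end{itemize}
Note that (II) bounds the total mass of $L$ by $\sum_{j\geq1}8\theta_jb=b$. It holds initially, since $1/32=\theta_1/2$. It is preserved when a tower is removed and when all masses are multiplied by the same factor. It remains to check the appending in a step of type (3). Here $R'$ has mass $\theta_jb$, while $L'$ and $E$ each have mass at most $\theta_jb$. By (I),
\begin{equation}\label{third}
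\operatorname{mass}(K)\leq3\theta_jb=3\operatorname{mass}(R').
\end{equation}
Each of the eight strands thus has mass at most $\frac38\theta_jb\leq\theta_{j+1}(1-\theta_j)b$, and $(1-\theta_j)b$ is the new mass of $R$. All other ranks in $L$ are at most $j$. This proves (II).

\emph{The point $x$.} Marks are erased only inside $V_6$, and $\lambda(V_6)<\lambda([00000])$. By (I), the initial call never returns.

Say that a step is \emph{main} if it is performed by a call that never returns. A main step is not of type (1), and we define its rank to be the rank of its tower $E$. It is \emph{productive} if it is of type (3) and the call it makes returns. Each main step is followed by another: either the step finishes and the same call continues, or it makes a call that never returns, whose first step is main.

Consider how the list changes from a main step of rank $j$ to the next main step. One tower of rank $j$ disappears, and every other tower is replaced by one of the same rank whose marked set is the same or smaller. If the step is productive, eight towers of rank $j+1$ are added. Their marked sets are contained in that of $E$, because $F$ is unmarked. Nothing else is added.

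We can therefore define the parent of a main step of rank $j+1$ to be the productive main step of rank $j$ which added its list entry. This makes the main steps into an infinite tree, rooted at step $0$, in which each node has at most eight children. By K\"onig's lemma there is an infinite path $s_1<s_2<\cdots$. All steps on it are productive. If $M_j$ is the marked set of the tower $E$ at step $s_j$, then $M_1\supseteq M_2\supseteq\cdots$ and $M_j\not\subseteq V_{6,s_j}$. By compactness there is a point
\[x\in\bigcap_j\,(M_j\setminus V_{6,s_j}).\]
It lies outside $V_6$, so it is \ml\ random.

\emph{The averages.} Let $R'_j$ and $K_j$ be the towers $R'$ and $K$ of step $s_j$, and let $Q_j$ be the support of $R'_j$. Then $Q_j\subseteq U\setminus U_{s_j}$. Levels are only ever subdivided, so $Q_j$ is a union of levels of $K_j$. By \eqref{third} these are at least a third of all its levels. They come from $F$, so they all lie above the level containing $x$, which comes from $E$.

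Let $n_j$ be the number of levels of $K_j$ from the one containing $x$ to the top, inclusive. Then $n_j\geq2^{s_j}$ and $A_{n_j}\chi_{Q_j}(x)\geq1/3$. For $s_j\geq t$ this gives
\[A_{n_j}\chi_U(x)\geq A_{n_j}\chi_{U_t}(x)+\tfrac13.\]
Both averages converge by Theorem \ref{main}, so $\lim_nA_n\chi_U(x)\geq\mu_x(U_t)+1/3$. Now let $t\to\infty$.
\end{proof}

\begin{corollary}\label{nonergodic}
There are a computable shift-invariant probability measure $P$ on $\reals$ and a sequence $z$, \ml\ random for $P$, such that the limiting frequencies of words in $z$ define a measure $\nu$ that is not ergodic for the shift.
\end{corollary}

\begin{proof}
We keep the notation of the last proof. Let $\varphi(y)$ be the sequence of first bits of $y,Ty,T^2y,\ldots$, let $P$ be the image of $\lambda$ under $\varphi$, and let $z=\varphi(x)$. As $\varphi$ is computable on a set of measure $1$, the measure $P$ is computable, and it is shift invariant. Tests for $P$ pull back to tests for $\lambda$, so $z$ is random for $P$. The frequencies defining $\nu$ exist by Theorem \ref{main}.

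The tower $R'_j$ lies in $[1]$ and has height at least $2^{s_j}$. Every point $y$ below its highest $k$ levels has $\varphi(y)\in[1^k]$. So the word $1^k$ starts at no fewer than $(1-k2^{-s_j})n_j/3$ of the first $n_j$ positions of $z$. Hence $\nu([1^k])\geq1/3$ for all $k$, and $\nu(\{1^\omega\})\geq1/3$.

On the other hand, \eqref{maximal} with $C=[0]$ and $u=2^{-k}$ shows that the sets $\{y\in[0]\mid\exists n\ A_n\chi_{[0]}(y)<2^{-k}\}$ form a test. Since $x\in[0]$ is random, $\nu([0])=\lim_nA_n\chi_{[0]}(x)>0$. The fixed point $1^\omega$ thus has $\nu$-measure strictly between $0$ and $1$.
\end{proof}

\subsection{Points with the right limit}

The first case below comes from the argument of \cite{mnz}. In the second we identify sequences with reals; a real is \emph{left-c.e.} if it is the limit of a computable increasing sequence of rationals.

\begin{proposition}\label{rightlimit}
Let $x$ be either Oberwolfach random, or left-c.e.\ and \ml\ random. Then equality holds in \eqref{lower} for every computable measure-preserving $T$ and every integrable lower semi-computable $f$.
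\end{proposition}

\begin{proof}
If equality fails, there is a rational $\epsilon>0$ such that
\begin{equation}\label{gap}
\lim_nA_n(f-f_t)(x)>\epsilon\qquad\text{for all }t.
\end{equation}
Put $a=\int f\,d\lambda$ and $a_t=\int f_t\,d\lambda$. The sets $\{y\mid\exists n\ A_n(f-f_t)(y)>\epsilon\}$ decrease, contain $x$, and have measure at most $(a-a_t)/\epsilon$ by \eqref{maximal}. So $x$ is not Oberwolfach random.

Suppose now that $x$ is \ml\ random and is the limit of a computable increasing sequence of rationals $x_r$. We first note that $\mu_x(\{x\})=0$. Indeed, $T$ is continuous on $X_T$, so $\mu_x(\{T^ix\})\geq\mu_x(\{x\})$ for all $i$. If $x$ were an atom, its orbit would be finite. By Theorem \ref{main}, $f$ is finite on that orbit, so $f_t\to f$ uniformly there, contrary to \eqref{gap}.

By the Ku\v cera--Slaman theorem \cite{ks}, every left-c.e.\ real is Solovay reducible to $x$. That is, there are a constant $c$ and a computable function $t(r)$ with $a-a_{t(r)}\leq c(x-x_r)$. Choose a rational $\delta>0$ with $c\delta\leq1/2$ and a clopen $C\ni x$ with $\mu_x(C)<\delta\epsilon$. By \eqref{gap}, $x$ belongs to each of the sets
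\[G_r=\{y\in C\mid\exists n\ \ \delta A_n(f-f_{t(r)})(y)>A_n\chi_C(y)\},\]
which we may treat as uniformly effectively open. By \eqref{maximal}, $\lambda(G_r)\leq(x-x_r)/2$.

We finish with an iteration in the manner of Ku\v cera \cite{kucera}. Given a string $\sigma$, wait for some $x_r$ to fall in the dyadic interval of $\sigma$, and then enumerate $G_r$ into a set $W_\sigma$ for as long as the measure stays at most $2^{-|\sigma|-1}$. If $x\in[\sigma]$, then such an $r$ appears and all of $G_r$ is enumerated, so $x\in W_\sigma$. Let $O_0=\reals$, and let $O_{k+1}$ be the union of the $W_\sigma$ over a prefix-free c.e.\ set of strings generating $O_k$. Then $\lambda(O_k)\leq2^{-k}$ and $x\in O_k$ for every $k$, a contradiction.
\end{proof}

Left-c.e.\ reals are never Oberwolfach random \cite{bgknt}. So the \ml\ random points at which the limit is always the expected one form a class strictly between the Oberwolfach randoms and the \ml\ randoms.

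\section{Discussion for Ergodic Theorists}\label{discussion}

Theorem \ref{inequality} controls oscillations along an increasing sequence of functions, but it ties the function being used to the length of the average. Some such restriction is needed.

Let $\tau(x,g,\alpha,\beta)$ be the number of upcrossings of $A_ng(x)$ from below $\alpha$ to above $\beta$. The 2012 preprint of \cite{ft} closes by asking whether, for given $T$ and $\epsilon$, the integral of $\max_j\tau(x,f+h_j,\alpha,\beta)$ is bounded over all $f$ with $\|f\|_\infty\leq1$ and all chains $0\leq h_0\leq\cdots\leq h_r$ with $\|h_r\|_\infty<\epsilon$. If $\epsilon<\beta-\alpha$, this follows from Bishop's upcrossing inequality, since the integrand is at most $\tau(x,f,\alpha,\beta-\epsilon)$. In general the answer is no: take $f=0$, $\alpha=\epsilon/6$, $\beta=\epsilon/3$, and the functions $\frac\epsilon2\chi_{B_t}$ from the next proposition.

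\begin{proposition}
Let $T$ be addition of $1$ with carry on $\{0,\ldots,15\}^\omega$, with the uniform measure. For each $d$ there is a finite increasing chain of clopen sets $B_t$ with
\[\int\max_t\tau(x,\chi_{B_t},\tfrac13,\tfrac23)\,dx\geq d/4.\]
\end{proposition}

\begin{proof}
Let $v(x)=\sum_{i<2d}(-16)^ix_i$ and $B_t=\{y\mid v(y)\leq t\}$, for $t$ in the range of $v$. The order of two values of $v$ is decided by the highest digit below $2d$ at which the arguments differ.

Fix $x$ and let $t=v(x)$. If $i<2d$ and $x_i\leq7$, put $n_i=16^{i+1}-\sum_{j\leq i}16^jx_j$. These numbers increase with $i$. The first $n_i$ points of the orbit agree with $x$ in all digits above $i$. At most $16^i$ of them have $i$th digit $x_i$, and the others, at least $8\cdot16^i$ in number, have a larger $i$th digit. So $A_{n_i}\chi_{B_t}(x)$ is at most $1/9$ for even $i$ and at least $8/9$ for odd $i$. Each $j<d$ with $x_{2j},x_{2j+1}\leq7$ therefore contributes an upcrossing, and the expected number of such $j$ is $d/4$.
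\end{proof}

Convergence at random points thus holds without a uniform upcrossing bound for chains, and without continuity of the limit under monotone approximation. We have not determined exactly where that continuity holds.

\begin{question}
Which \ml\ random points $x$ satisfy $\lim_nA_nf(x)=\int f\,d\mu_x$ for all computable measure-preserving $T$ and all integrable lower semi-computable $f$? Do all those that fail to compute the halting problem have this property?
\end{question}

\end{document}
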